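\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cz}{\mathcal{Z}}

\begin{document}

\title{Positivity and finiteness of $K$-theoretic Thom polynomials\\ of contact singularities}
\author{Claude}
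\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $A$ and $B$ be complex vector spaces of dimensions $a$ and $b$, put $\ell=b-a$, and fix $k\geq1$. Let
$J_A=\bigoplus_{i=1}^k\Sym^iA^*$
be the algebra (without unit) of $k$-jets of functions on $A$ vanishing at the origin. Let $\cj=J_A\otimes B$ be the space of $k$-jets of maps $(A,0)\to(B,0)$. The components of $f\in\cj$ generate an ideal $I_f\subset J_A$, and we write $N_f=J_A/I_f$.

Let $N=\bc^\mu$ with $\mu\geq1$. By a \emph{singularity type} we mean a closed irreducible $\GL(N)$-stable subvariety $\cs\subset\Hom(\Sym^2N,N)$ consisting of associative products with $N^{k+1}=0$. Put $\delta=\mu^2-\dim\cs$. The basic example is the closure of one isomorphism class. For instance, $t\bc[t]/(t^{\mu+1})$ gives the \emph{Morin type} $A_\mu$, when $k\geq\mu$.

Let $\eta_{a,b}\subset\cj$ be the closure of the set of jets $f$ for which $N_f$ is isomorphic to a member of $\cs$. If this set is nonempty, we call $(a,b)$, and also $\ell$, \emph{admissible}. In that case $\eta_{a,b}$ is irreducible of codimension $\mu\ell+\delta$ (cf. Proposition \ref{desing}). Every irreducible contact invariant subvariety of $\cj$ consisting of non-immersions is of this form (cf. Lemma \ref{contact}).

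Take an equivariant desingularization $\phi:Y\to\eta_{a,b}$. The class
\[
[\eta_{a,b}]:=\sum_i(-1)^i[R^i\phi_*\co_Y]\ \in\ K^{\GL(A)\times\GL(B)}(\cj)=R\bigl(\GL(A)\times\GL(B)\bigr)
\]
does not depend on $\phi$. It is the \emph{$K$-theoretic Thom polynomial} of Rim\'anyi--Szenes \cite{RS}. They computed it for $A_2$ and all $\ell\geq0$ in terms of the stable Grothendieck polynomials $G_\lambda=G_\lambda(A^*-B^*)$. For $\ell=0$ the answer is
\[
(G_{1,1}+2G_2)-(2G_{2,1}+G_3)+G_{3,1}.
\]
They found three features. The expansion is finite and independent of $a$. Its signs alternate with the degree. Finally, the expansions for all $\ell$ come from one infinite series, whose signs alternate as well.

Their work raises the problem of establishing these features for every singularity, in parallel with Buch's conjecture for quiver loci \cite[Conjecture 1.1]{Bu3}. To our knowledge they were known only for $A_2$ and for the Thom--Porteous loci, whose expansion has a single term \cite{Bu2}. We prove all three in general. The main result is the following (cf. Theorem \ref{main}).

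\begin{theorem}\label{intromain}
For any singularity type $\cs$ and any admissible $\ell$, there are unique integers $c^\ell_\lambda$, almost all zero, such that
\[
[\eta_{a,b}]=\sum_\lambda c^\ell_\lambda\,G_\lambda(A^*-B^*)
\]
for all admissible $(a,b)$ with $b-a=\ell$. They have the following properties.

(a) If $c^\ell_\lambda\neq0$, then $\lambda$ has at most $\mu$ parts and
\[
\lambda_1\leq L:=\max(\ell,0)\binom{\mu+1}{2}+\binom{\mu+1}{3}+\mu .
\]

(b) $c^\ell_\lambda=0$ for $|\lambda|<\mu\ell+\delta$, and $(-1)^{|\lambda|-\mu\ell-\delta}\,c^\ell_\lambda\geq0$ for all $\lambda$.

(c) If $c^\ell_\lambda\neq0$ and $|\lambda|>\mu\ell+\delta$, then $c^\ell_{\lambda^-}\neq0$ for some partition $\lambda^-$ obtained by removing one box from $\lambda$.
\end{theorem}

The terms of lowest degree give the cohomological Thom polynomial. Thus (b) contains the Schur positivity theorem of Pragacz--Weber \cite{PW}. By (c), the degrees that occur form an interval, and every partition that occurs contains one that occurs in cohomology.

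For $I\in\bz^\mu$, let $(I+\ell)_+$ be the sequence with entries $\max(I_j+\ell,0)$. The next result (cf. Theorem \ref{series}) lifts to $K$-theory the Thom series of Feh\'er--Rim\'anyi \cite{FR}.

\begin{theorem}\label{introseries}
For any $\cs$ there are integers $d_I$, indexed by the weakly decreasing $I\in\bz^\mu$, such that $d_I=0$ for $|I|<\delta$, $(-1)^{|I|-\delta}d_I\geq0$ for all $I$, and
\[
c^\ell_\lambda=\sum_{I:\ (I+\ell)_+=\lambda}d_I\qquad\text{for all admissible $\ell$ and all $\lambda$.}
\]
Each of these sums has finitely many nonzero terms.
\end{theorem}

These sums contain terms of both signs, so Theorem \ref{intromain}(b) is not a formal consequence of Theorem \ref{introseries}. For the Morin types we find the exact width of the expansion (cf. Theorem \ref{morin}). In particular, the coefficient of $\ell$ in the bound $L$ cannot be lowered.

\begin{theorem}\label{intromorin}
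For the type $A_\mu$ and $\ell\geq0$, the largest value of $\lambda_1$ with $c^\ell_\lambda\neq0$ is $(\ell+1)\binom{\mu+1}{2}$.
\end{theorem}

We follow the method by which Kumar \cite{K}, building on Brion \cite{Br1} and Anderson--Griffeth--Miller \cite{AGM}, proved positivity in the $K$-theory of Kac--Moody flag varieties. A coefficient is extracted by pairing with the ideal sheaf of the boundary of a Schubert variety. After a general translation, this pairing is an Euler characteristic on a variety with rational singularities. The Kawamata--Viehweg theorem then leaves only one cohomology group.

In Section \ref{sec3} we desingularize $\eta_{a,b}$ by a vector bundle over a smooth model of a punctual Hilbert scheme. This defines the $c^\ell_\lambda$ as the coefficients of a possibly infinite series.

In Section \ref{sec4} we identify them with pairings on a Grassmannian. We state two technical results there, Theorems \ref{tech} and \ref{degree}, and deduce the three theorems above from them.

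Theorem \ref{tech} is proved in Sections \ref{sec5} and \ref{sec6}. Theorem \ref{degree}, which gives the finiteness, is proved in Section \ref{sec7}.

Several ingredients come from the cohomological theory. The Hilbert scheme description of $\eta_{a,b}$ is that of Feh\'er--Rim\'anyi \cite{FR}; see also B\'erczi--Szenes \cite{BS}. The use of a variety of algebra structures goes back to Kazarian \cite{Ka}. The device of making the source bundle trivial is due to Pragacz--Weber \cite{PW}. Parts (a) and (b) of Theorem \ref{tech} are Brion's argument, applied to a generically finite map instead of an embedding. Three points need separate attention here.

(1) The loci $\eta_{a,b}$ need not have rational singularities, even for $A_2$ \cite{Kol}. We therefore move the desingularization into general position, rather than the locus itself. The class $[\eta_{a,b}]$ equals $[\co_{\eta_{a,b}}]$ when the singularities are rational; we make no claim about the latter class otherwise.

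(2) The Grassmannian grows with $a$, and no single Grassmannian sees all the coefficients. To get a bound independent of $a$, we make the target bundle trivial instead, and estimate the torus weights of the top degree forms on $Y$.

(3) Part (c) compares the cohomology groups attached to different partitions, and so uses more than their Euler characteristics. A statement of the same kind for products of Grothendieck polynomials was proved combinatorially by Buch \cite{Bu1}.

\section{Notation}\label{sec2}

All varieties are over $\bc$. For a vector bundle or representation $E$, put $\Lambda(E)=\sum_i(-1)^i[\wedge^iE]$. The conjugate of a partition $\nu$ is $\nu'$.

Let $\alpha_1,\dots,\alpha_a$ and $\beta_1,\dots,\beta_b$ be the characters of $A$ and $B$ under maximal tori $T_A$ and $T_B$. Put $x_j=1-\alpha_j$ and $y_i=1-\beta_i^{-1}$. We regard $R(\GL(A)\times\GL(B))$ as a subring of $\bz[[x,y]]$.

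If $\nu$ has at most $n$ parts, its Grothendieck polynomial in $n$ variables is (cf. \cite{Bu1,IN})
\begin{equation}\label{det}
G_\nu(z_1,\dots,z_n)=\frac{\det\bigl(z_i^{\,\nu_j+n-j}(1-z_i)^{j-1}\bigr)}{\prod_{i<j}(z_i-z_j)} .
\end{equation}
It is zero if $\nu$ has more parts. Setting $z_n=0$ gives $G_\nu(z_1,\dots,z_{n-1})$. For a bundle $E$ with $K$-theoretic Chern roots $e_i$, put $G_\nu(E)=G_\nu(1-e_1^{-1},1-e_2^{-1},\dots)$.

We use the double version $G_\nu(E-F)$ of \cite{Bu1}; see also \cite[\S\S2--3]{Bu3}. It depends only on $[E]-[F]$ modulo trivial bundles, it equals $G_\nu(E)$ when $F$ is trivial, and
\[
G_\nu(E-F)=G_{\nu'}(F^*-E^*).
\]
In particular, $G_\lambda(A^*-B^*)$ is a polynomial in $x,y$ with no terms of degree less than $|\lambda|$. It specializes to $G_{\lambda'}(y)$ at $x=0$, and to $G_\lambda(x)$ at $y=0$.

\begin{lemma}\label{groth}
Let $\nu$ run over the partitions with at most $n$ parts.

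(a) The $G_\nu(z_1,\dots,z_n)$ are linearly independent, even if infinite sums are allowed. Those with $\nu_1\leq r$ form a $\bz$-basis of the symmetric polynomials of degree at most $r$ in each variable.

(b) $G_\nu(1,z_2,\dots,z_n)=G_{(\nu_2,\dots,\nu_n)}(z_2,\dots,z_n)$.
\end{lemma}

\begin{proof}
By \eqref{det}, $G_\nu$ has degree at most $\nu_1$ in each variable, and its term of lowest degree is the Schur polynomial $s_\nu$. So (a) follows from the same statement for Schur polynomials. For (b), the first row of the matrix in \eqref{det} becomes $(1,0,\dots,0)$, and the factor $\prod_{i\geq2}(1-z_i)$ cancels.
\end{proof}

Let $X$ be a Grassmannian, with tautological subbundle $\cw$ and Pl\"ucker line bundle $\co(1)$. Let $X^\nu$ be the Schubert variety of codimension $|\nu|$, and $X_\nu$ the opposite Schubert variety of dimension $|\nu|$. We recall the following facts (cf. \cite[\S8]{Bu1} and \cite{Br2}).

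Schubert varieties have rational singularities, and $[\co_{X^\nu}]=G_\nu(\cw^*)$. The Pl\"ucker coordinate $p_\tau$ vanishes on $X_\nu$ if and only if $\tau\not\subset\nu$. The zero scheme of $p_\nu$ on $X_\nu$ is the reduced boundary
$\partial X_\nu=\bigcup X_{\nu^-}$,
where $\nu^-$ runs over the partitions obtained by removing one box from $\nu$. Put
\[
\xi_\nu:=[\co_{X_\nu}(-\partial X_\nu)]=[\co_{X_\nu}(-1)] .
\]
For the pairing $\langle u,v\rangle=\chi(X,u\cdot v)$ on $K(X)$, we have
\begin{equation}\label{dual}
\langle\xi_\nu,[\co_{X^\tau}]\rangle=\begin{cases}1&\text{if }\nu=\tau,\\0&\text{otherwise.}\end{cases}
\end{equation}

We use two vanishing theorems \cite[Theorem 2.64 and Corollary 2.68]{KM}. If $\cl$ is nef and big on a smooth irreducible projective variety $Z$, then $H^p(Z,\cl^{-1})=0$ for $p<\dim Z$ (Kawamata--Viehweg). If $\phi:Y\to\eta$ is a desingularization, then $R^p\phi_*\omega_Y=0$ for $p>0$ (Grauert--Riemenschneider). Recall also that a variety with rational singularities is normal and Cohen--Macaulay \cite[Theorem 5.10]{KM}.

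\section{Identification of the class of a singularity}\label{sec3}

Fix a singularity type $\cs$. Choose a $\GL(N)$-equivariant desingularization $\tilde\cs\to\cs$ which is a composite of blow-ups with invariant centers and is an isomorphism over the smooth locus (cf. \cite[Proposition 3.9.1 and Theorem 3.36]{Ko}).

For $m\in\tilde\cs$, let $N_m$ denote $N$ with the corresponding product. A linear map $\psi:A^*\to N$ extends uniquely to an algebra homomorphism $\hat\psi:J_A\to N_m$. Define the open subset
\[
U_a=\{(m,\psi):\hat\psi\text{ is surjective}\}\subset\tilde\cs\times\Hom(A^*,N).
\]

\begin{lemma}\label{hilb}
If $U_a$ is nonempty, it is a principal $\GL(N)$-bundle over a smooth irreducible projective $\GL(A)$-variety $H_a$ of dimension $\mu a-\delta$. The bundle $\cv=U_a\times^{\GL(N)}N$ lies in an equivariant exact sequence
\[
0\to\ci\to J_A\otimes\co_{H_a}\to\cv\to0 .
\]
The fibers $I_p$ of $\ci$ are exactly the ideals whose quotient is isomorphic to a member of $\cs$. On the open subset of $H_a$ lying over the smooth locus of $\cs$, the map $p\mapsto I_p$ is injective.
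\end{lemma}

\begin{proof}
Define $U'$ like $U_a$, with $\cs$ in place of $\tilde\cs$. In the Grassmannian of $\mu$-dimensional quotients of $J_A$, consider the closed subscheme on which the kernel is an ideal. Its frame bundle parametrizes the surjections $J_A\to N$ whose kernel is an ideal.

Such a surjection induces a product on $N$. This gives an equivariant morphism from the frame bundle to $\Hom(\Sym^2N,N)$, and the inverse image of $\cs$ is $U'$. Hence $U'$ is a principal bundle over a closed subscheme $H'$ of the Grassmannian.

The morphism $U_a\to U'$ is projective and has a linearized relatively ample line bundle. So it descends to a projective morphism $H_a\to H'$. The remaining assertions follow, since $U_a$ is open in a smooth irreducible variety of dimension $\dim\cs+\mu a$.
\end{proof}

If $U_a$ is empty, we put $H_a=\emptyset$. For any $a$ and $b$, define
\begin{equation}\label{P}
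P_{a,b}:=\chi\bigl(H_a,\Lambda(\cv^*\otimes B^*)\bigr)\in R\bigl(\GL(A)\times\GL(B)\bigr).
\end{equation}
Let $Y\subset H_a\times\cj$ be the total space of $\ci\otimes B$, and let $\phi:Y\to\cj$ be the projection.

\begin{proposition}\label{desing}
Let $(a,b)$ be admissible. Then $\phi$ is a desingularization of $\eta_{a,b}$, the codimension of $\eta_{a,b}$ is $\mu\ell+\delta$, and
\[
[\eta_{a,b}]=P_{a,b}.
\]
For any dense $\GL(N)$-stable open subset $\cs^o\subset\cs$, the jets whose algebra is isomorphic to a member of $\cs^o$ are dense in $\eta_{a,b}$. The pairs $(a+1,b+1)$ and $(a,b+1)$ are also admissible.
\end{proposition}

\begin{proof}
Let $Y^o$ be the set of $(p,f)\in Y$ with $I_f=I_p$. It is the locus where the map $(\bc\oplus J_A)\otimes B^*\to\ci$ defined by $f$ is surjective, so it is open. Its image is the set whose closure is $\eta_{a,b}$. In particular, $Y^o$ is nonempty. Since $Y$ is irreducible and $\phi$ is proper, $\phi(Y)=\eta_{a,b}$.

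The part of $Y^o$ lying over $\cs^o$ is dense in $Y$, which gives the density statement. If $\cs^o$ is smooth, then $\phi$ is injective on that part by Lemma \ref{hilb}. So $\phi$ is birational onto $\eta_{a,b}$, and the codimension is $\mu b-\dim H_a=\mu\ell+\delta$.

The subbundle $Y\subset H_a\times\cj$ is the zero scheme of a regular section of $\cv\otimes B$. Pushing forward its Koszul resolution gives $[\eta_{a,b}]=P_{a,b}$. Finally, the jets $f\times\mathrm{id}_\bc$ and $(f,0)$ have the same algebra as $f$.
\end{proof}

Two jets in $\cj$ are contact equivalent if and only if their algebras are isomorphic \cite{M}. Also, $N_f=0$ if and only if $f$ is an immersion. The following lemma only explains the scope of our definition.

\begin{lemma}\label{contact}
Let $\eta\subset\cj$ be closed, irreducible and stable under contact equivalence, with $N_f\neq0$ for all $f\in\eta$. Then $\eta=\eta_{a,b}$ for some singularity type.
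\end{lemma}

\begin{proof}
Let $\eta^o\subset\eta$ be the open subset on which $\dim N_f$ takes its least value $\mu$. The pairs consisting of a jet $f\in\eta^o$ and a linear isomorphism $N_f\simeq N$ form an irreducible variety. Let $\cs$ be the closure of its image in $\Hom(\Sym^2N,N)$. Then $\eta\subset\eta_{a,b}$.

The image is constructible and $\GL(N)$-stable, so it contains a dense stable open subset $\cs^o$ of $\cs$. Every jet with algebra in $\cs^o$ lies in $\eta$. Hence $\eta_{a,b}\subset\eta$ by Proposition \ref{desing}.
\end{proof}

\begin{lemma}\label{props}
(a) $P_{a,b}$ is a polynomial in the $\alpha_j$ and the $\beta_i^{-1}$, of degree at most $\mu$ in each $\beta_i^{-1}$.

(b) Setting $\beta_{b+1}=\alpha_{a+1}$ in $P_{a+1,b+1}$ gives $P_{a,b}$.

(c) Setting $\beta_{b+1}^{-1}=0$ in $P_{a,b+1}$ gives $P_{a,b}$.
\end{lemma}

\begin{proof}
We have $\Lambda(\cv^*\otimes B^*)=\prod_i\Lambda(\cv^*\otimes\beta_i^{-1})$. This gives (c) and the assertion about the $\beta_i$ in (a).

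By the fixed point formula for $T_A$ (cf. \cite[\S5.11]{CG}),
\[
P_{a,b}=\sum_F\chi\Bigl(F,\frac{\Lambda(\cv^*\otimes B^*)}{\Lambda(\mathcal N_F^*)}\Bigr),
\]
where $F$ runs over the fixed components of $H_a$ and $\mathcal N_F$ is the normal bundle. Since $\cv^*\subset J_A^*\otimes\co$, the weights of $\cv^*$ are monomials in the $\alpha_j$ with non-negative exponents.

The inverse of the denominator is a product of factors $(1-\vartheta z)^{-1}$, with $\vartheta$ a nontrivial character and $z$ a non-equivariant Chern root. Each such factor is regular at $\alpha_j=0$, whatever the sign of the exponent of $\alpha_j$ in $\vartheta$. So the Laurent polynomial $P_{a,b}$ is regular at $\alpha_j=0$, proving (a).

For (b), add to $A$ a line $C$ with character $\alpha_{a+1}$. The restriction of $\psi$ to $C^*$ is an equivariant section of $\cv\otimes C$ on $H_{a+1}$. On $U_{a+1}$ it is the projection to the factor $\Hom(C^*,N)$. So it is a regular section, with zero scheme $H_a$. Thus $[\co_{H_a}]=\Lambda(\cv^*\otimes C^*)$ on $H_{a+1}$, and (b) follows from \eqref{P}.
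\end{proof}

\begin{proposition}\label{universal}
For each $\ell\in\bz$ there are unique integers $c^\ell_\lambda$ such that, whenever $b-a=\ell$,
\begin{equation}\label{expansion}
P_{a,b}=\sum_\lambda c^\ell_\lambda\,G_\lambda(A^*-B^*)\qquad\text{in }\bz[[x,y]] .
\end{equation}
Moreover, $c^\ell_\lambda=0$ if $\lambda$ has more than $\mu$ parts.
\end{proposition}

\begin{proof}
By Lemmas \ref{groth}(a) and \ref{props}(a), we can write uniquely
\begin{equation}\label{trivA}
P_{a,b}|_{x=0}=\sum_{\lambda_1\leq b}c^\ell_\lambda\,G_{\lambda'}(y_1,\dots,y_b),
\end{equation}
and only partitions $\lambda$ with at most $\mu$ parts occur. By Lemma \ref{props}(b) with $\alpha_{a+1}=\beta_{b+1}=1$, the integer $c^\ell_\lambda$ is the same for all $(a,b)$ with $b-a=\ell$ and $b\geq\lambda_1$. This defines the coefficients and proves their uniqueness.

To prove \eqref{expansion}, take $r\geq1$. On $(\bp^r)^{a+b}$, let $E$ be the sum of the bundles $\co(-1)$ from the first $a$ factors. Let $F$ be the sum of the bundles $\co(1)$ from the other $b$ factors. Evaluation at $(E,F)$ identifies the $K$-ring of this variety with $\bz[[x,y]]/(x_j^{r+1},y_i^{r+1})$.

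The bundle $E$ embeds in a trivial bundle, with a quotient bundle $C$ of some rank $n$. Since $P_{a,b}$ is a polynomial in the exterior powers of $A$ and $B^*$, its value on a pair of bundles depends only on their $K$-classes. Hence Lemma \ref{props}(b), the splitting principle and \eqref{trivA} give
\[
P_{a,b}(E,F)=P_{a+n,b+n}(E\oplus C,F\oplus C)=P_{a+n,b+n}(\co^{a+n},F\oplus C)=\sum_\lambda c^\ell_\lambda\,G_{\lambda'}(F\oplus C).
\]
Here the terms with $\lambda_1>b+n$ are zero. Finally,
$G_{\lambda'}(F\oplus C)=G_{\lambda'}(F-E)=G_\lambda(E^*-F^*)$.
As $r$ is arbitrary, \eqref{expansion} follows.
\end{proof}

\section{Geometric identification of the coefficients and statements of the main results}\label{sec4}

Let $(a,b)$ be admissible. Let $X$ be the Grassmannian of $b$-dimensional subspaces of $J_A\oplus\bc^{b+\mu}$. Let $\bar Y\to H_a$ be the Grassmann bundle of $b$-dimensional subspaces of $\ci\oplus\co^{b+\mu}$. It is a smooth irreducible projective variety, with a natural morphism $g:\bar Y\to X$.

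\begin{lemma}\label{ident}
The morphism $g$ is generically finite onto its image, which has codimension $\mu\ell+\delta$. If $\lambda$ has at most $\mu$ parts and $\lambda_1\leq b$, then
\[
c^\ell_\lambda=\langle\xi_{\lambda'},\,g_*[\co_{\bar Y}]\rangle .
\]
For every other $\nu$ indexing a Schubert variety of $X$, we have $\langle\xi_\nu,g_*[\co_{\bar Y}]\rangle=0$.
\end{lemma}

\begin{proof}
Consider the pairs $(p,W)\in\bar Y$ such that the projection of $W$ to $J_A$ generates the ideal $I_p$. They form an open subset. It is nonempty: take $(p,f)\in Y^o$, and let $W$ be the image of $(f,\iota):B^*\to J_A\oplus\bc^{b+\mu}$ with $\iota$ injective. On this subset $W$ determines $I_p$. So $g$ is injective on a dense open subset, by Lemma \ref{hilb}.

Inside $H_a\times X$, the variety $\bar Y$ is the zero scheme of the composite $\cw\to J_A\otimes\co\to\cv$. It has the expected codimension $\mu b$. So $g(\bar Y)$ has codimension $\mu b-\dim H_a=\mu\ell+\delta$. The Koszul resolution and \eqref{trivA} give
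\[
g_*[\co_{\bar Y}]=P_{a,b}(\co^a,\cw^*)=\sum_{\lambda_1\leq b}c^\ell_\lambda\,G_{\lambda'}(\cw^*)=\sum_{\lambda_1\leq b}c^\ell_\lambda\,[\co_{X^{\lambda'}}].
\]
Every $\lambda'$ that occurs has at most $b$ rows and at most $\mu$ columns, so it does index a Schubert variety of $X$. Now apply \eqref{dual}.
\end{proof}

We now state the two technical results. The first is proved in Sections \ref{sec5} and \ref{sec6}, and the second in Section \ref{sec7}.

\begin{theorem}\label{tech}
Let $X$ be a Grassmannian of subspaces of a vector space, and let $\Gamma$ be the general linear group of that space. Let $\bar Y$ be a smooth irreducible projective variety. Let $g:\bar Y\to X$ be generically finite onto an image of codimension $e$, and put $\cl=g^*\co(1)$. For general $\gamma\in\Gamma$ and any $\nu$, put
\[
Z_\nu=g^{-1}(\gamma X_\nu),\qquad n=|\nu|-e .
\]

(a) The scheme $Z_\nu$ is empty, or has pure dimension $n$ and rational singularities. Moreover,
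\[
\langle\xi_\nu,g_*[\co_{\bar Y}]\rangle=\chi(Z_\nu,\cl^{-1}).
\]

(b) $H^p(Z_\nu,\cl^{-1})=0$ for all $p\neq n$.

(c) If $n>0$ and $H^n(Z_\nu,\cl^{-1})\neq0$, then $H^{n-1}(Z_{\nu^-},\cl^{-1})\neq0$ for some $\nu^-$ obtained by removing one box from $\nu$.
\end{theorem}

\begin{theorem}\label{degree}
If $(a,b)$ is admissible, then $P_{a,b}$ has degree at most $L$ in each $\alpha_j$, where $L$ is as in Theorem \ref{intromain}. For the type $A_\mu$ and $\ell\geq0$, this degree is at most $(\ell+1)\binom{\mu+1}{2}$.
\end{theorem}

Granting these, we prove the results of the introduction.

\begin{theorem}\label{main}
For admissible $\ell$, the integers $c^\ell_\lambda$ of Proposition \ref{universal} satisfy all the assertions of Theorem \ref{intromain}.
\end{theorem}

\begin{proof}
By Proposition \ref{desing}, there are admissible pairs $(a,b)$ with $b-a=\ell$ and with $a$ as large as we wish. Take $a\geq\mu$ and set $y=0$ in \eqref{expansion}:
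\begin{equation}\label{trivB}
P_{a,b}|_{y=0}=\sum_\lambda c^\ell_\lambda\,G_\lambda(x_1,\dots,x_a).
\end{equation}
Every $\lambda$ with $c^\ell_\lambda\neq0$ has at most $\mu\leq a$ parts. By Lemma \ref{props}(a) and Theorem \ref{degree}, the left side is a symmetric polynomial of degree at most $L$ in each $x_j$. So Lemma \ref{groth}(a) gives $c^\ell_\lambda=0$ for $\lambda_1>L$.

This proves (a), and shows that \eqref{expansion} is a finite sum. By Proposition \ref{desing}, it equals $[\eta_{a,b}]$ for every admissible $(a,b)$ with $b-a=\ell$. Uniqueness follows by setting $x=0$ and taking $b$ large.

Now fix $\lambda$ with at most $\mu$ parts, and take $(a,b)$ admissible with $b\geq\lambda_1$. By Lemma \ref{ident} and Theorem \ref{tech}(a),(b),
\begin{equation}\label{formula}
c^\ell_\lambda=(-1)^n\dim H^n(Z_{\lambda'},\cl^{-1}),\qquad n=|\lambda|-\mu\ell-\delta,
\end{equation}
where $Z_{\lambda'}$ is empty if $n<0$. This proves (b). Part (c) follows from \eqref{formula} and Theorem \ref{tech}(c).
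\end{proof}

From now on, partitions with at most $\mu$ parts are viewed as elements of $\bz^\mu$.

\begin{theorem}\label{series}
Let $I\in\bz^\mu$ be weakly decreasing. The integer $d_I:=c^\ell_{I+\ell}$ is the same for all $\ell$ with $I_\mu+\ell\geq1$. These integers satisfy the assertions of Theorem \ref{introseries}.
\end{theorem}

\begin{proof}
Set $y_{b+1}=1$ in the expansion \eqref{trivA} of $P_{a,b+1}$, and use Lemmas \ref{props}(c) and \ref{groth}(b). Removing the first row of $\kappa'$ amounts to removing the first column of $\kappa$. So, taking $b\geq\lambda_1$, we get
\begin{equation}\label{rec}
c^\ell_\lambda=\sum_{\kappa:\ (\kappa-1)_+=\lambda}c^{\ell+1}_\kappa ,
\end{equation}
where $\kappa$ runs over the partitions with at most $\mu$ parts. If $\lambda_\mu\geq1$, the only term is $\kappa=\lambda+1$. Hence $d_I$ is well defined.

All large $\ell$ are admissible. Indeed, for $a=\mu$ every member of $\cs$ is a quotient of $J_A$, and its ideal is generated by $b$ elements once $b\geq\dim J_A$. Since $|I+\ell|=|I|+\mu\ell$, Theorem \ref{intromain}(b) gives the vanishing and the signs of the $d_I$.

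Fix an admissible $\ell$ and a partition $\lambda$. Let $\Omega$ be the set of weakly decreasing $I$ with $(I+\ell)_+=\lambda$ and $|I|\geq\delta$. It is finite, because all entries of such an $I$ are at most $\lambda_1-\ell$. Choose $r\geq0$ with $I_\mu+\ell+r\geq1$ for all $I\in\Omega$. Iterating \eqref{rec} gives
\[
c^\ell_\lambda=\sum_{\kappa:\ (\kappa-r)_+=\lambda}c^{\ell+r}_\kappa .
\]
Write $\kappa=I+\ell+r$. The terms with $|I|<\delta$ vanish by Theorem \ref{intromain}(b). The others are indexed by $\Omega$ and are equal to $d_I$.
\end{proof}

\begin{theorem}\label{morin}
For the type $A_\mu$ and $\ell\geq0$, we have $c^\ell_\lambda=0$ if $\lambda_1>(\ell+1)\binom{\mu+1}{2}$. The coefficients of the one-row partitions are given by
\[
\sum_rc^\ell_{(r)}x^r=\prod_{j=1}^\mu\bigl(1-(1-x)^j\bigr)^{\ell+1}.
\]
In particular, $c^\ell_{(r)}=\pm1$ for $r=(\ell+1)\binom{\mu+1}{2}$.
\end{theorem}

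\begin{proof}
The first assertion follows from \eqref{trivB} and the second bound in Theorem \ref{degree}. For $a=1$, the variety $H_1$ is a point, and $\cv^*$ has weights $\alpha_1,\alpha_1^2,\dots,\alpha_1^\mu$. Now set $y=0$ in \eqref{expansion} for $(a,b)=(1,\ell+1)$. In one variable, $G_{(r)}(x)=x^r$ and all other $G_\lambda(x)$ vanish.
\end{proof}

\begin{remark}
Take $(a,b)$ admissible with $b\geq L$, and set all $y_i=1$ in \eqref{trivA}. By Lemma \ref{groth}(b), we get $\sum_\lambda c^\ell_\lambda=\chi(H_a,\co)$. If $\cs$ is the closure of one isomorphism class, then $H_a$ is unirational, so this sum is $1$. This agrees with the formula for $A_2$ in the introduction.
\end{remark}

\section{$\cz$ has rational singularities and proof of Theorem \ref{tech} (a), (b)}\label{sec5}

We use the notation of Theorem \ref{tech}. Define
\[
m:\Gamma\times\bar Y\to X,\qquad m(\gamma,q)=\gamma^{-1}g(q),\qquad \cz:=m^{-1}(X_\nu).
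\]
Let $\pi:\cz\to\Gamma$ be the projection. Its fiber over $\gamma$ is $g^{-1}(\gamma X_\nu)$.

\begin{lemma}\label{ratl}
The morphism $m$ is smooth. The scheme $\cz$ is irreducible of dimension $\dim\Gamma+n$, and it has rational singularities.
\end{lemma}

\begin{proof}
The map $m$ is equivariant for the action $h\cdot(\gamma,q)=(\gamma h^{-1},q)$ of $\Gamma$. An orbit map $\Gamma\to X$ is a Zariski locally trivial principal bundle under a parabolic subgroup. Hence $m$ is a locally trivial fibration.

Its fiber is the pull-back of that principal bundle to $\bar Y$. So the fiber is smooth and irreducible, of dimension $\dim\Gamma-e$. The lemma follows, since $X_\nu$ is irreducible and has rational singularities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tech} (a)]
Take a projective desingularization $f:\tilde\cz\to\cz$. By Lemma \ref{ratl}, $Rf_*\co_{\tilde\cz}=\co_\cz$. There is a dense open subset of $\Gamma$ over which $\cz$ is flat, $\tilde\cz$ is smooth, and $f$ is birational on every fiber. (If $\pi$ is not dominant, these fibers are empty.)

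Let $\gamma$ lie in this open subset, and write $f_\gamma:\tilde Z\to Z_\nu$ for the map on fibers. If $Z_\nu$ is nonempty, it has pure dimension $n$. Since both families are flat, base change gives
\begin{equation}\label{fiber}
Rf_{\gamma*}\co_{\tilde Z}=\co_{Z_\nu}.
\end{equation}
Thus $Z_\nu$ has rational singularities.

Let $i_\gamma:\bar Y\to\Gamma\times\bar Y$ be the inclusion of the fiber over $\gamma$, so that $m\circ i_\gamma=\gamma^{-1}\circ g$. As $m$ is flat and $\cz$ is flat over $\Gamma$ near $\gamma$,
\[
\mathbf Lg^*\co_{\gamma X_\nu}=\mathbf Li_\gamma^*\,m^*\co_{X_\nu}=\mathbf Li_\gamma^*\co_\cz=\co_{Z_\nu}.
\]
The connected group $\Gamma$ acts trivially on $K(X)$, so $\xi_\nu=[\co_{\gamma X_\nu}(-1)]$. The projection formula now gives $\langle\xi_\nu,g_*[\co_{\bar Y}]\rangle=\chi(Z_\nu,\cl^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tech} (b)]
We may assume that $Z_\nu$ is nonempty. Let $\bar Y^o\subset\bar Y$ be a dense open subset on which $g$ is quasi-finite. By Kleiman's theorem \cite{Kl}, the intersection of $Z_\nu$ with $\bar Y\setminus\bar Y^o$ has dimension less than $n$ for general $\gamma$. So every component of $Z_\nu$ meets $\bar Y^o$, and $g$ is generically finite on it.

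Therefore $\cl$ is globally generated and big on every component of $Z_\nu$. The same holds for its pull-back to $\tilde Z$. By \eqref{fiber} and the Kawamata--Viehweg theorem,
\[
H^p(Z_\nu,\cl^{-1})=H^p(\tilde Z,f_\gamma^*\cl^{-1})=0\qquad\text{for }p<n .
\]
The vanishing for $p>n$ is automatic.
\end{proof}

\section{Study of the boundary and proof of Theorem \ref{tech} (c)}\label{sec6}

Take $\gamma$ general enough that Section \ref{sec5} applies to all partitions at once. Assume that $n>0$ and $H^n(Z,\cl^{-1})\neq0$, where $Z=Z_\nu$.

Let $s\in H^0(Z,\cl)$ be the pull-back of $\gamma\cdot p_\nu$. Its zero scheme is $D=g^{-1}(\gamma\,\partial X_\nu)$, which has dimension at most $n-1$. Since $Z$ is normal of pure dimension $n$, $D$ is a Cartier divisor.

\begin{lemma}\label{boundary}
$H^{n-1}(D,\co_D)\neq0$.
\end{lemma}

\begin{proof}
We have the exact sequence
\[
H^{n-1}(D,\co_D)\to H^n(Z,\cl^{-1})\xrightarrow{\ s\ }H^n(Z,\co_Z).
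\]
So it is enough to show that the second map is not injective. As $Z$ is Cohen--Macaulay, this means by Serre duality that
\begin{equation}\label{mult}
s:H^0(Z,\omega_Z)\to H^0(Z,\omega_Z\otimes\cl)
\end{equation}
is not surjective.

Choose a connected component $Z_0$ of $Z$ with $H^0(Z_0,\omega_Z\otimes\cl)\neq0$. It is irreducible, since $Z$ is normal. If $H^0(Z_0,\omega_Z)=0$, we are done.

Otherwise, note that $\cl$ is big on $Z_0$ and $n>0$. So $s$ vanishes along some prime divisor $D_0\subset Z_0$. Among the nonzero sections of $\omega_{Z_0}$, choose $\theta$ with the least order of vanishing along $D_0$. Since $\cl$ is globally generated, it has a section $s'$ that does not vanish identically on $D_0$. If $s'\theta=s\theta'$ on $Z_0$, then $\theta'$ vanishes along $D_0$ to a smaller order than $\theta$, which is impossible. Hence \eqref{mult} is not surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tech} (c)]
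The coordinate $p_{\nu^-}$ vanishes on every component of $\partial X_\nu$ other than $X_{\nu^-}$. Since $\partial X_\nu$ is reduced, multiplication by $p_{\nu^-}$ defines a map $\co_{X_{\nu^-}}(-1)\to\co_{\partial X_\nu}$.

The sum of these maps is surjective outside the common zeros of the $p_{\nu^-}$. Those zeros lie in the union of the $X_\tau$ with $\tau\subset\nu$ and $|\tau|\leq|\nu|-2$. Translating by $\gamma$ and pulling back by $g$, we get a map
\[
\bigoplus_{\nu^-}\cl^{-1}|_{Z_{\nu^-}}\longrightarrow\co_D
\]
whose cokernel is supported in dimension at most $n-2$.

All these sheaves are supported in dimension at most $n-1$. So the map is surjective on $H^{n-1}$. By Lemma \ref{boundary}, $H^{n-1}(Z_{\nu^-},\cl^{-1})\neq0$ for some $\nu^-$.
\end{proof}

\section{Study of $\phi_*\omega_Y$ and proof of Theorem \ref{degree}}\label{sec7}

Let $(a,b)$ be admissible. By symmetry it is enough to consider $\alpha_1$. By the \emph{exponent} of a character of $T_A\times T_B$ we mean the exponent of $\alpha_1$ in it. For a finite dimensional representation $E$, let $\varepsilon(E)$ be the sum of the exponents of its weights. Let $\varepsilon_+(E)$ be the sum of those exponents that are positive. Both functions are additive in exact sequences.

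Call a $T_A$-fixed point $p\in H_a$ \emph{extremal} if all weights of $T_p^*H_a$ have non-negative exponent. Such points exist. Indeed, consider the one-parameter subgroup of $T_A$ that scales the first basis vector of $A$. By the Bia\l ynicki-Birula decomposition \cite{BB}, it has a fixed component along which all cotangent weights are non-negative. This component is projective and $T_A$-stable, so it contains a $T_A$-fixed point.

\begin{proposition}\label{extremal}
If $p$ is extremal, then the degree of $P_{a,b}$ in $\alpha_1$ is at most
\[
b\,\varepsilon(\cv_p^*)-\varepsilon(T_p^*H_a).
\]
\end{proposition}

\begin{proof}
Let $M=H^0(Y,\omega_Y)$, a finitely generated equivariant $\bc[\cj]$-module. Its class is $[M]=\sum_i(-1)^i[\Tor_i^{\bc[\cj]}(M,\bc)]$. By Proposition \ref{desing}, Grothendieck duality and the Grauert--Riemenschneider theorem,
\begin{equation}\label{duality}
P_{a,b}^\vee\cdot\det(\cj^*)=(-1)^{\mu\ell+\delta}\,[M],
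\end{equation}
where $\vee$ inverts all characters.

Consider the fixed point $q=(p,0)\in Y$. Its cotangent space is
\[
T_q^*Y=T_p^*H_a\oplus(\ci_p^*\otimes B^*).
\]
All weights of $\cj^*$ have non-negative exponent. Hence the same is true of its quotient $\ci_p^*\otimes B^*$, and so of $T_q^*Y$.

Since $Y$ is irreducible, $M$ embeds in the stalk of $\omega_Y$ at $q$. So each weight of $M$ occurs in $\Sym^j(T_q^*Y)\otimes\det(T_q^*Y)$ for some $j$. Its exponent is therefore at least
\[
\varepsilon(T_q^*Y)=\varepsilon(T_p^*H_a)+\varepsilon(\cj^*)-b\,\varepsilon(\cv_p^*).
\]
The same lower bound holds for $\Tor_i^{\bc[\cj]}(M,\bc)$, which is a subquotient of $M\otimes\wedge^i\cj^*$. By \eqref{duality}, every character occurring in $P_{a,b}^\vee$ has exponent at least $\varepsilon(T_p^*H_a)-b\,\varepsilon(\cv_p^*)$. This is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
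Let $p$ be extremal. Let $u_1,\dots,u_a$ be the coordinates on $A$, so that $u_j$ has weight $\alpha_j^{-1}$. The ideal $I_p$ is $T_A$-stable, so it is a monomial ideal, and $\cv_p$ has a basis of $\mu$ monomials. Let $w_1\leq\dots\leq w_\mu$ be their degrees in $u_1$. These are the exponents of the weights of $\cv_p^*$.

Every nonconstant divisor of a basis monomial is again a basis monomial. So $w_1\leq1$ and $w_{j+1}\leq w_j+1$ for all $j$. It follows that
\begin{equation}\label{weights}
0\leq\sum_jw_j\leq\binom{\mu+1}{2},\qquad
\sum_{i<j}(w_j-w_i)\leq\sum_{i<j}(j-i)=\binom{\mu+1}{3}.
\end{equation}

The tangent sequence of the principal bundle $U_a\to H_a$ descends to an exact sequence of $\GL(A)$-equivariant vector bundles
\[
0\to\End(\cv)\to\mathcal T\oplus(\cv\otimes A)\to TH_a\to0,
\]
where $\mathcal T$ comes from the tangent bundle of $\tilde\cs$. We have $\varepsilon_+(\mathcal T_p^*)\geq0$, and
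\[
\varepsilon_+(\cv_p^*\otimes A^*)=(a-1)\sum_jw_j+\sum_j\max(w_j-1,0)\geq a\sum_jw_j-\mu .
\]
Also $\varepsilon_+(\End\cv_p)=\sum_{i<j}(w_j-w_i)$. Since $p$ is extremal,
\[
\varepsilon(T_p^*H_a)=\varepsilon_+(T_p^*H_a)\geq a\sum_jw_j-\mu-\sum_{i<j}(w_j-w_i).
\]
By Proposition \ref{extremal} and \eqref{weights}, the degree of $P_{a,b}$ in $\alpha_1$ is at most
\[
\ell\sum_jw_j+\mu+\sum_{i<j}(w_j-w_i)\leq L .
\]

Finally, let $\cs$ be the type $A_\mu$. Consider the ideals
\[
\Bigl(u_1^{\mu+1},\ \ u_i-\sum_{j=1}^\mu t_{ij}u_1^j\ \ \ (2\leq i\leq a)\Bigr).
\]
They lie over the open orbit of $\cs$. They form the open subset of $H_a$ on which $u_1$ generates the quotient algebra, and this subset is an affine space with coordinates $t_{ij}$.

The function $t_{ij}$ has weight $\alpha_1^j\alpha_i^{-1}$. So the origin $p$ of this chart is extremal, with
\[
\varepsilon(T_p^*H_a)=(a-1)\binom{\mu+1}{2},\qquad\varepsilon(\cv_p^*)=\binom{\mu+1}{2}.
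\]
Proposition \ref{extremal} now gives the bound $(\ell+1)\binom{\mu+1}{2}$. This completes the proof of Theorem \ref{degree}, and with it the proofs of Theorems \ref{intromain}, \ref{introseries} and \ref{intromorin}.
\end{proof}

\begin{thebibliography}{AGM}

\bibitem[AGM]{AGM} D. Anderson, S. Griffeth and E. Miller, Positivity and Kleiman transversality in equivariant $K$-theory of homogeneous spaces, \emph{J. Eur. Math. Soc.} \textbf{13} (2011), 57--84.

\bibitem[BS]{BS} G. B\'erczi and A. Szenes, Thom polynomials of Morin singularities, \emph{Ann. of Math.} \textbf{175} (2012), 567--629.

\bibitem[BB]{BB} A. Bia\l ynicki-Birula, Some theorems on actions of algebraic groups, \emph{Ann. of Math.} \textbf{98} (1973), 480--497.

\bibitem[Br1]{Br1} M. Brion, Positivity in the Grothendieck group of complex flag varieties, \emph{J. Algebra} \textbf{258} (2002), 137--159.

\bibitem[Br2]{Br2} M. Brion, Lectures on the geometry of flag varieties, in \emph{Topics in Cohomological Studies of Algebraic Varieties}, Birkh\"auser, 2005, 33--85.

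\bibitem[Bu1]{Bu1} A. S. Buch, A Littlewood--Richardson rule for the $K$-theory of Grassmannians, \emph{Acta Math.} \textbf{189} (2002), 37--78.

\bibitem[Bu2]{Bu2} A. S. Buch, Grothendieck classes of quiver varieties, \emph{Duke Math. J.} \textbf{115} (2002), 75--103.

\bibitem[Bu3]{Bu3} A. S. Buch, Quiver coefficients of Dynkin type, \emph{Michigan Math. J.} \textbf{57} (2008), 93--120.

\bibitem[CG]{CG} N. Chriss and V. Ginzburg, \emph{Representation Theory and Complex Geometry}, Birkh\"auser, 1997.

\bibitem[FR]{FR} L. M. Feh\'er and R. Rim\'anyi, Thom series of contact singularities, \emph{Ann. of Math.} \textbf{176} (2012), 1381--1426.

\bibitem[IN]{IN} T. Ikeda and H. Naruse, $K$-theoretic analogues of factorial Schur $P$- and $Q$-functions, \emph{Adv. Math.} \textbf{243} (2013), 22--66.

\bibitem[Ka]{Ka} M. Kazarian, Non-associative Hilbert scheme and Thom polynomials, unpublished manuscript.

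\bibitem[Kl]{Kl} S. L. Kleiman, The transversality of a general translate, \emph{Compositio Math.} \textbf{28} (1974), 287--297.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Lectures on Resolution of Singularities}, Princeton University Press, 2007.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge University Press, 1998.

\bibitem[Kol]{Kol} N. Kolokolnikova, On the rationality of the singularities of the $A_2$-loci, \emph{J. Singul.} \textbf{18} (2018).

\bibitem[K]{K} S. Kumar, Positivity in $T$-equivariant $K$-theory of flag varieties associated to Kac--Moody groups (with an appendix by M. Kashiwara), \emph{J. Eur. Math. Soc.} \textbf{19} (2017); arXiv:1209.6422.

\bibitem[M]{M} J. N. Mather, Stability of $C^\infty$ mappings IV: Classification of stable germs by $\mathbb R$-algebras, \emph{Publ. Math. IH\'ES} \textbf{37} (1969), 223--248.

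\bibitem[PW]{PW} P. Pragacz and A. Weber, Positivity of Schur function expansions of Thom polynomials, \emph{Fund. Math.} \textbf{195} (2007), 85--95.

\bibitem[RS]{RS} R. Rim\'anyi and A. Szenes, Residues, Grothendieck polynomials, and $K$-theoretic Thom polynomials, \emph{Int. Math. Res. Not.} (2023); arXiv:1811.02055.

\end{thebibliography}

\end{document}
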